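# A Short Proof of the Logarithmic Guarantee for Placing Substitutable Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** A store's revenue depends on where its products are displayed, because each customer sees only some of the displays. El Housni and Udwani gave a randomized algorithm that turns an $\alpha$-approximation for cardinality constrained assortment optimization into an $\Omega(\alpha)/\log\rho$-approximation for product placement, where $\rho$ measures the spread in the number of locations visited. We give a short proof of this guarantee, using one inequality about random subsets and the AM–GM inequality. The proof yields their explicit factor $\alpha(1-1/e)/\log_2\rho$ for every $\rho\ge4$, and nearly twice that factor for large $\rho$. For the only other value, $\rho=2$, we show that the stated constant $1-1/e\approx0.632$ is incorrect, and we determine the sharp constant, which is about $0.608$.

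**Key words:** Product Placement; Assortment Optimization; Choice Model; Approximation Algorithms

## 1. Introduction

A seller who has decided what to offer must still decide where to show it. Classical assortment optimization ignores the second decision, because it lets every customer see every product on offer. El Housni and Udwani (2023) introduced the Placement problem, which combines the two decisions and assumes nothing about the layout of the store. Their main theorem reduces this problem to cardinality constrained assortment optimization at a logarithmic loss. This paper gives a short proof of that theorem.

**Informal model description:** The seller assigns a product to each of $m$ locations and may use a product more than once. A customer visits a random set of locations and then chooses among the products found there. Seeing more products never raises the demand for any one of them. The seller maximizes expected revenue.

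**Fundamental challenges:** A customer who visits $j$ locations is best served by a good assortment of at most $j$ products. These assortments can be unrelated for different $j$, and the visited sets can overlap in any pattern. The original proof handles this in three stages:

1. For locations on a line, it cuts an optimal placement into segments of doubling length and bounds the revenue of each segment.
2. It repeats this analysis for random placements on a line.
3. It writes a general browsing distribution as a mixture of lines, one for each ordering of the locations.

### 1.1. Main contributions

Suppose that customers visit between $j_{\min}$ and $j_{\max}$ locations, and let $\rho$ be $(j_{\max}+1)/j_{\min}$ rounded up to a power of two. Theorem 3 of El Housni and Udwani (2023) states that the output $Y$ of their algorithm has expected revenue

$$\mathbb E[\mathcal R(Y)]\ \ge\ \alpha\,\frac{1-1/e}{\log_2\rho}\,\mathrm{OPT}. \tag{1}$$

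All our references to that paper concern its arXiv version.

**A Short Proof:** We analyze the same algorithm one customer at a time, with no lines, segments or orderings. The algorithm has one candidate placement for each assortment size $k$. From a customer who visits $j$ locations, candidate $k$ earns at least an $\alpha(1-1/e)\min\{j/k,k/j\}$ fraction of what any placement earns. If $j$ lies between $k$ and $4k$, the minima for candidates $k$ and $4k$ add up to at least one. This proves (1) with $1+\lceil\log_4(j_{\max}/j_{\min})\rceil$ in place of $\log_2\rho$ (Theorem 1).

The $\Omega(\alpha)/\log\rho$ guarantee follows for every instance. Inequality (1) itself follows unless $\rho=2$ and $j_{\min}<j_{\max}$.

**The Remaining Case:** In that case (1) cannot be proved, because it is false. The segments in the original proof begin at position $j_{\min}$, so they omit the revenue of the earlier positions when $j_{\min}>1$. We give a counterexample with an exact oracle and find the best constant for $\rho=2$ (Theorem 2). The short proof does not depend on this result.

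### 1.2. Related Literature

**Product Placement:** The model and the algorithm are due to El Housni and Udwani (2023). Their proof, in Lemmas 6–8 and Theorem 3, is the only earlier one that we know. We keep two of its ideas: a geometric sequence of assortment sizes, and the computation in their Lemma 7, which bounds the revenue of $k$ random draws from $k$ products. Our contribution is to compare every candidate with every visited set, whether that set is larger or smaller than the candidate's assortment.

**Product Framing and Display Optimization:** For locations on a line, Davis et al. (2015) and Gallego et al. (2020) obtain constant factors under assumptions on how far customers browse. Gallego et al. compare with a seller who knows each customer's browsing depth. They also use the fact that optimal revenue per unit of capacity is nonincreasing, of which our inequality (4) is a version. Chen et al. (2020) use the same benchmark in a cascade model. El Housni et al. (2024) obtain a logarithmic factor for framing with covering constraints, again by taking the best of several cardinality constrained solutions.

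**Random Subsets and Tight Instances:** Our Lemma 1 is the analogue for revenue functions of a standard sampling property of fractionally subadditive functions (Feige 2009). Our counterexample offsets geometrically growing prices with geometrically shrinking purchase probabilities, as do the tight examples of Berbeglia and Joret (2020).

**Outline.** Section 2 sets up the model. Section 3 contains the entire short proof. Section 4 settles the case $\rho=2$, with proofs in Appendix A.

## 2. Model Formulation

**Choice model.** Each product $i$ in a finite set $N$ has a price $r_i\ge0$. A customer who sees the assortment $S\subseteq N$ buys $\phi(i,S)\ge0$ units of product $i\in S$ in expectation. This covers both single-purchase and multi-purchase models. The revenue of $S$ is

$$R(S)=\sum_{i\in S}r_i\,\phi(i,S).$$

**Set of locations and placement.** A placement is a map $X:[m]\to N$. For $L\subseteq[m]$, we write $X(L)$ for the set of products shown at the locations in $L$.

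**Browsing distribution.** The customer visits a random set $L\subseteq[m]$ with distribution $\mathbb P_B$. We take $L$ to be nonempty, since conditioning on this event scales all revenues equally. Let $j_{\min}$ and $j_{\max}$ be the least and greatest values of $|L|$ that have positive probability. Let $\rho=2^d$, where $d\ge1$ is the least integer with $j_{\max}<2^dj_{\min}$.

**Objective.** The Placement problem is to maximize

$$\mathcal R(X)=\sum_{L}\mathbb P_B(L)\,R(X(L))$$

over all placements $X$. Its optimal value is $\mathrm{OPT}$. We make two assumptions.

**Assumption 1 (Weak rationality).** *If $i\in T\subseteq S\subseteq N$, then $\phi(i,T)\ge\phi(i,S)$.*

**Assumption 2.** *Neither $\phi$ nor $\mathbb P_B$ depends on the placement.*

El Housni and Udwani also assume *monotonicity*, which they describe as follows: the expected number of purchases $\sum_{i\in S}\phi(i,S)$ does not fall when $S$ grows. Our guarantees do not use this property, and our counterexample satisfies it.

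### 2.1. Oracle for Cardinality Constrained Assortment Optimization

Fix $\alpha\in(0,1]$. For each $k\in[m]$, an oracle returns a nonempty assortment $S_k^*$ of at most $k$ products such that

$$R(S_k^*)\ \ge\ \alpha\max_{|S|\le k}R(S). \tag{2}$$

The original paper pads $S_k^*$ to size exactly $k$ with products that are never bought. Our analysis holds with or without this padding. As in the original theorem, we assume that $\mathcal R$ can be evaluated exactly.

## 3. Main Results: Approximation Guarantee

**Algorithm (El Housni and Udwani 2023):** For each $k\in[m]$, build a candidate $X_k^r$ by giving every location an independent, uniformly random product from $S_k^*$. Return the candidate $Y$ with the largest revenue $\mathcal R$.

**Theorem 1.** *Let $t=\lceil\log_4(j_{\max}/j_{\min})\rceil$. Then*

$$\mathbb E[\mathcal R(Y)]\ \ge\ \alpha\,\frac{1-1/e}{t+1}\,\mathrm{OPT}.$$

*In particular, $Y$ is always an $\Omega(\alpha)/\log\rho$-approximation, and (1) holds whenever $\rho\ge4$ or $j_{\min}=j_{\max}$.*

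The proof passes to a random subset twice. The first step shrinks the assortment that a customer sees in an optimal placement to at most $k$ products. The second shrinks $S_k^*$ to the part that the same customer sees in $X_k^r$. The following lemma bounds the loss in both steps.

**Lemma 1.** *Let $T$ be a random subset of an assortment $S$ that contains each $i\in S$ with probability at least $p$. Then $\mathbb E[R(T)]\ge p\,R(S)$.*

*Proof.* Assumption 1 gives $R(T)\ge\sum_{i\in T}r_i\,\phi(i,S)$. Take expectations. ∎

**Lemma 2.** *For every placement $O$, every set $L$ of $j\ge1$ locations, and every $k\in[m]$,*

$$\mathbb E[R(X_k^r(L))]\ \ge\ \alpha\,(1-1/e)\,\min\Big\{\frac jk,\frac kj\Big\}\,R(O(L)). \tag{3}$$

*Proof.* Let $L'$ be a uniformly random subset of $L$ of size $\min\{j,k\}$. The assortment $O(L')$ has at most $k$ products, and it contains each product of $O(L)$ with probability at least $\min\{1,k/j\}$. By (2) and Lemma 1,

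$$R(S_k^*)\ \ge\ \alpha\,\mathbb E[R(O(L'))]\ \ge\ \alpha\min\{1,k/j\}\,R(O(L)). \tag{4}$$

Next, $X_k^r(L)$ is a subset of $S_k^*$ that contains each of its products with probability at least

$$1-(1-1/k)^j\ \ge\ 1-e^{-j/k}\ \ge\ (1-1/e)\min\{1,j/k\}.$$

The last step holds because $1-e^{-x}$ is increasing, concave, and zero at $x=0$. By Lemma 1,

$$\mathbb E[R(X_k^r(L))]\ \ge\ (1-1/e)\min\{1,j/k\}\,R(S_k^*).$$

Substituting (4) gives (3). ∎

*Proof of Theorem 1.* Let $k_\ell=\min\{4^\ell j_{\min},\,j_{\max}\}$ for $\ell=0,\dots,t$, so that $k_0=j_{\min}$ and $k_t=j_{\max}$. Every $j\in[j_{\min},j_{\max}]$ satisfies

$$\sum_{\ell=0}^t\min\Big\{\frac j{k_\ell},\frac{k_\ell}j\Big\}\ \ge\ 1. \tag{5}$$

Indeed, if $j$ equals some $k_\ell$, then that term is $1$. Otherwise $k_\ell<j<k_{\ell+1}\le4k_\ell$ for some $\ell$, and AM–GM gives $k_\ell/j+j/k_{\ell+1}\ge2\sqrt{k_\ell/k_{\ell+1}}\ge1$.

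Let $O$ be an optimal placement. Sum (3) over $k=k_0,\dots,k_t$, apply (5), and average over $L$. Since $Y$ is the best candidate, we obtain

$$(t+1)\,\mathbb E[\mathcal R(Y)]\ \ge\ \sum_{\ell=0}^t\mathbb E[\mathcal R(X_{k_\ell}^r)]\ \ge\ \alpha\,(1-1/e)\,\mathrm{OPT}.$$

Finally, $j_{\max}/j_{\min}<\rho=2^d$ gives $t+1\le\lceil d/2\rceil+1$. This is always at most $2d$, and it is at most $d$ when $d\ge2$. If $j_{\min}=j_{\max}$, then $t+1=1\le d$. ∎

**Remark 1 (Number of Oracle Calls).** The proof uses only the sizes $k_0,\dots,k_t$. Thus $t+1$ oracle calls suffice when $j_{\min}$ and $j_{\max}$ are known.

## 4. Tightness of Analysis

This section shows that the exception in Theorem 1 is necessary, and finds the correct constant for $\rho=2$. Let $J=|L|$ be the random number of locations visited, and define

$$q_k=\mathbb E\big[1-(1-1/k)^J\big].$$

When $|S_k^*|=k$, this is the probability that the customer sees a given product of $S_k^*$ under $X_k^r$. In the following instance $R(S_k^*)=1/q_k$, so every candidate has expected revenue exactly $1$.

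**Instance:** Fix integers $a\ge2$ and $Z\ge1$ and a number $s\in(0,1)$. Let $b=2a-1$.

- There are $m=Z(a+b)$ locations, split into $Z$ zones. Each zone is split into a block of $a$ locations and a block of $b$ locations.
- The customer picks a zone uniformly at random. She visits its larger block with probability $s$ and its smaller block otherwise. Thus $\rho=(b+1)/a=2$.
- The products form disjoint classes $A_1,\dots,A_m$ with $|A_k|=k$. Each product in $A_k$ has price $m^k/(kq_k)$.
- For a nonempty assortment $S$, let $\kappa$ be the least index with $S\cap A_\kappa\ne\emptyset$. Then $\phi(i,S)=m^{-\kappa}$ for $i\in S\cap A_\kappa$, and $\phi(i,S)=0$ for all other $i\in S$.

**Lemma 3.** *This single-purchase choice model is weakly rational and monotone. For each $k\in[m]$, the class $A_k$ is the unique optimal assortment of size at most $k$. With an exact oracle,*

$$\mathrm{OPT}\ \ge\ \frac{1-s}{q_a}+\frac s{q_b}\qquad\text{and}\qquad\limsup_{Z\to\infty}\mathbb E[\mathcal R(Y)]\le1.$$

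**Example 1.** Take $a=10$, $b=19$ and $s=1/2$. Then $q_{10}<0.76$ and $q_{19}<0.53$, so $\mathrm{OPT}>1.601$. For large $Z$, the algorithm earns less than $0.625\,\mathrm{OPT}$ in expectation. Inequality (1) would require at least $0.632\,\mathrm{OPT}$.

Optimizing this example gives the worst case. Define

$$F(s)=\frac{1-s}{(1-e^{-1})(1+se^{-1})}+\frac{s}{(1-e^{-1/2})(1+se^{-1/2})},\qquad \gamma=\frac1{\max_{s\in[0,1]}F(s)}\approx0.6077.$$

**Theorem 2.** *If $\rho=2$, then $\mathbb E[\mathcal R(Y)]\ge\alpha\gamma\,\mathrm{OPT}$. The constant $\gamma$ cannot be increased, even for $\alpha=1$ and monotone single-purchase choice models.*

Appendix A proves Lemma 3 and Theorem 2.

## 5. Conclusion

The logarithmic guarantee for Placement follows from a bound for a single customer and the observation that two neighboring candidates together serve that customer well. The factor stated by El Housni and Udwani holds for all $\rho\ge4$ and improves by almost a factor of two for large $\rho$. For $\rho=2$, the constant $1-1/e$ must be replaced by $\gamma$. Our results concern their algorithm only. They leave open whether another efficient algorithm can avoid the logarithmic loss.

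## Appendix A. Missing Proofs from Section 4

### A.1. Proof of Lemma 3

*The choice model.* Adding a product to $S$ either leaves $\kappa$ unchanged or lowers it. In the first case, the purchase probabilities of the old products stay the same. In the second case, they drop to zero. This proves weak rationality.

The total purchase probability is $|S\cap A_\kappa|\,m^{-\kappa}$, which lies in $[m^{-\kappa},m^{1-\kappa}]$. It is therefore at most $1$, and it does not fall in either case. This proves monotonicity.

*Optimal assortments.* Let $w_k=1/(kq_k)$, so that $R(S)=w_\kappa\,|S\cap A_\kappa|$. Since $q_k$ strictly decreases in $k$, the product $kw_k$ strictly increases. Also,

$$kq_k=\mathbb E\Big[\sum_{h=0}^{J-1}(1-1/k)^h\Big]$$

is at least $1$, and it strictly increases in $k$ because $J\ge2$. Hence $w_k\le1$ and $w_k$ strictly decreases. For $1\le|S|\le k$, we get

$$R(S)\ \le\ w_\kappa\min\{\kappa,k\}\ \le\ kw_k=1/q_k.$$

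Equality holds throughout exactly when $\kappa=k$ and $S=A_k$. So an exact oracle returns $S_k^*=A_k$. Placing $A_a$ on every smaller block and $A_b$ on every larger block earns $(1-s)/q_a+s/q_b$.

*The algorithm.* Under $X_k^r$, the customer sees $kq_k$ distinct products of $A_k$ in expectation, and each contributes $w_k$. Thus $\mathcal R(X_k^r)$ is the average of $Z$ independent zone revenues, each with mean $1$ and values in $[0,b]$. By the inequality of Hoeffding (1963), such an average exceeds $1+\epsilon$ with probability at most $e^{-2Z\epsilon^2/b^2}$, for any $\epsilon>0$. A union bound over the $m=Z(a+b)$ candidates gives

$$\mathbb E[\mathcal R(Y)]\ \le\ 1+\epsilon+b\,Z(a+b)\,e^{-2Z\epsilon^2/b^2}.$$

Let $Z\to\infty$ and then $\epsilon\to0$. ∎

### A.2. Proof of Theorem 2

*The guarantee.* Lemma 1 gives $\mathbb E[\mathcal R(Y)]\ge\mathbb E[\mathcal R(X_k^r)]\ge q_kR(S_k^*)$ for every $k\in[m]$. A customer sees at most $J$ products, so (2) yields

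$$\alpha\,\mathrm{OPT}\ \le\ \mathbb E[R(S_J^*)]\ \le\ \mathbb E[1/q_J]\cdot\mathbb E[\mathcal R(Y)].$$

It remains to show that $\mathbb E[1/q_J]\le1/\gamma$. Let $x=J/j_{\min}$, which lies in $[1,2]$ because $\rho=2$. Let $s=\mathbb E[x]-1$. For $y\in[1,2]$, put $z=e^{-1/y}$ and

$$Q(y)=(1-s)(1-e^{-1/y})+s(1-e^{-2/y})=(1-z)(1+sz).$$

As a function of $x$, the expression $1-e^{-x/y}$ is concave, so it lies above its chord on $[1,2]$. For $j_{\min}\le k\le j_{\max}$ and $y=k/j_{\min}$, this gives $q_k\ge\mathbb E[1-e^{-x/y}]\ge Q(y)$.

We claim that $1/Q$ is convex on $[1,2]$. Write

$$\frac{1+s}{Q(y)}=\frac1{1-z}+\frac s{1+sz}.$$

The derivative of the first term in $y$ is $(u/\sinh u)^2$ with $u=1/(2y)$, and this increases with $y$. The second term is a convex nonincreasing function of $z$, and $z$ is concave in $y$ because $z''=z(1-2y)/y^4<0$. Both terms are therefore convex in $y$. Bounding $1/Q$ by its chord gives

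$$\mathbb E[1/q_J]\ \le\ \mathbb E[1/Q(x)]\ \le\ \frac{1-s}{Q(1)}+\frac s{Q(2)}=F(s)\ \le\ 1/\gamma.$$

*The value of $\gamma$.* Differentiation shows that $F'(s)$ has the sign of

$$\frac{1+e^{-1/2}}{1+e^{-1}}-\Big(\frac{1+se^{-1/2}}{1+se^{-1}}\Big)^2.$$

This expression strictly decreases in $s$, is positive at $s=0$, and is negative at $s=1$. So $F$ has a unique maximizer $s^*\in(0,1)$. Numerically, $s^*\approx0.403$ and $F(s^*)\approx1.6455$.

*Tightness.* Take the instance of Section 4 with $s=s^*$, and define $Q$ with this value of $s$. As $a\to\infty$, we have $q_a\to Q(1)$ and $q_b\to Q(2)$. The lower bound on $\mathrm{OPT}$ in Lemma 3 does not depend on $Z$, and it tends to $F(s^*)=1/\gamma$. Choosing first $a$ and then $Z$ large makes $\mathbb E[\mathcal R(Y)]/\mathrm{OPT}$ smaller than any given constant above $\gamma$. ∎
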